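# Scaling diagrams of random fields: a Lamperti theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum a random field on $\mathbb Z^d$ over boxes with sides $\lambda^{\gamma_1},\dots,\lambda^{\gamma_d}$, normalize, and let $\lambda\to\infty$. The family of limits $V_\gamma$ is the scaling diagram of the field. Puplinskaitė and Surgailis discovered that it can undergo transitions in $\gamma$, and it has since been computed model by model. We determine its general structure.

For an arbitrary field, $V_\gamma$ is multi-self-similar outside a countable union of Lipschitz hypersurfaces, hence in the plane for all but countably many ratios $\gamma_2/\gamma_1$. For stationary fields with converging moments, the Hurst vector of $V_\gamma$ is a gradient in $\gamma$. In the finite-variance case these two conditions characterize scaling diagrams, Gaussian or not, up to null sets of $\gamma$. Finally, for power-law correlations we compute the diagram in every dimension. It is indexed by the faces of a slice of a cube.

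## 1. Introduction

Let $d\ge2$ and $\mathbb R_+=(0,\infty)$. Products, exponentials, integer parts and inequalities of vectors are coordinatewise. We write $|x|=\sum|x_i|$, $\lambda^\gamma=(\lambda^{\gamma_i})_i$ for scalar $\lambda$, and $t^h=\prod t_i^{h_i}$ for a vector $t$.

For a real random field $Y$ on $\mathbb Z^d$ put $S(t)=\sum_{\mathbf 1\le k\le t}Y(k)$. Given $\gamma\in\mathbb R_+^d$, we say that $V_\gamma$ *exists* if there are $A_\gamma(\lambda)>0$ such that

$$A_\gamma(\lambda)^{-1}S(\lambda^\gamma t)\ \xrightarrow{\rm fdd}\ V_\gamma(t),\qquad t\in\mathbb R^d_+,\quad\lambda\to\infty,\tag{1}$$

and $V_\gamma$ is nontrivial: $P(V_\gamma(t)\neq0)>0$ for a set of $t$ of positive measure. Since $V_{c\gamma}=V_\gamma$, we may restrict $\gamma$ to the simplex $\Delta=\{\gamma\in\mathbb R_+^d:|\gamma|=1\}$.

Two fields are called equal in law if their finite-dimensional distributions agree at almost all tuples of points. For fields continuous in probability this is the usual notion. A field $V$ is *multi-self-similar* (MSS) with *Hurst vector* $h$ if $V(c\,\cdot)\overset d=c^hV$ for all $c\in\mathbb R_+^d$. The fractional Brownian sheet is the basic example.

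### Previous results

For $d=1$, Lamperti [11] characterized scaling limits as the self-similar processes.

For $d=2$, Puplinskaitė and Surgailis [21, 22] found models with a *scaling transition*: one limit for $\gamma_2/\gamma_1<\gamma_0$, another for $\gamma_2/\gamma_1>\gamma_0$, and a "well-balanced" limit at $\gamma_0$. The two "unbalanced" limits have independent or invariant increments along a coordinate axis. They wrote that the phenomenon "seems to be of general nature". It has since been established for random grain models [19], nonlinear fields [20] and further linear fields [5, 25]. Some models have several transitions [5, 19].

The problem for $d>2$ was raised in [20, 21]. Biermé, Durieu and Wang [3] solved it in all dimensions for a particular random graph model. Surgailis [24] solved it for power-law linear fields on $\mathbb Z^3$ and left $d>3$ open. Nonlinear functionals have been treated for special covariances, such as separable or Gneiting ones [12, 13].

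To my knowledge, the model-free results are the following two. Each $V_\gamma$ is self-similar under its own one-parameter group $\lambda^\gamma$ [22, Proposition 2.1]. The limit is MSS if it is the same however the sides tend to infinity [6], a hypothesis that excludes transitions.

### New results

Let $L(V)$ be the largest linear subspace of
$$\{v\in\mathbb R^d:\ V(e^v\cdot)\overset d=cV\text{ for some }c>0\}.$$
Lamperti's argument gives $\gamma\in L(V_\gamma)$, and $V$ is MSS exactly when $L(V)=\mathbb R^d$. The first theorem says that the other $d-1$ symmetries are almost always present. It assumes neither stationarity nor moments.

**Theorem 1 (rigidity).** *Let $Y$ be any random field on $\mathbb Z^d$. For $0\le k\le d-2$, the set*
$$\Sigma_k=\{\gamma\in\Delta:\ V_\gamma\text{ exists and }\dim L(V_\gamma)\le k+1\}$$
*is covered by countably many $k$-dimensional Lipschitz graphs, and $\Sigma_0$ is countable. In particular, the $\gamma$ for which $V_\gamma$ exists and is not MSS form a null set in $\Delta$, and a countable set if $d=2$.*

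We say that (1) holds *with $p$-th moments* if also $E|S(\lambda^\gamma t)/A_\gamma(\lambda)|^p\to E|V_\gamma(t)|^p<\infty$ for every $t$. This is automatic for Gaussian fields, and for symmetric $\alpha$-stable fields when $p<\alpha$.

**Theorem 2 (gradient law).** *Let $Y$ be strictly stationary with $E|Y(0)|^p<\infty$ for some $p>0$. Suppose that for a.e. $\gamma$, $V_\gamma$ exists and (1) holds with $p$-th moments. Then there is a Lipschitz function $H$ on $\mathbb R_+^d$, homogeneous of degree one, such that for a.e. $\gamma$ the field $V_\gamma$ is MSS with Hurst vector $\nabla H(\gamma)$.*

For example, in the plane, continuity of $H$ shows that a transition between Hurst vectors $h^-\neq h^+$ can occur only at
$$\gamma_0=(h_1^--h_1^+)/(h_2^+-h_2^-).$$

With finite variance there are no other constraints. Let $\mathcal M$ be the set of laws of centred $L^2$-continuous fields $V$ on $[0,\infty)^d$ that vanish on the boundary, have strictly stationary rectangular increments, and satisfy $EV(\mathbf 1)^2=1$.

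**Theorem 3 (characterization).** *Let $(V_\gamma)_{\gamma\in\Delta}$ be a family in $\mathcal M$ whose finite-dimensional distributions are measurable in $\gamma$, and put $V_{c\gamma}=V_\gamma$. The following are equivalent.*

*(a) There is a centred, strictly stationary field $Y$ with finite variance such that (1) holds with second moments for a.e. $\gamma$.*

*(b) There is a Lipschitz function $H$ on $\mathbb R_+^d$ such that for a.e. $\gamma$ the field $V_\gamma$ is MSS with Hurst vector $\nabla H(\gamma)$.*

*Suppose these hold. If the $V_\gamma$ are Gaussian, $Y$ can be taken Gaussian. If every $V_\gamma$ is MSS, with Hurst vector and finite-dimensional distributions continuous in $\gamma$, then (1) can be achieved for every $\gamma$.*

The dimension bounds in Theorem 1 are sharp. For a compact convex set $K$ write $H_K(x)=\max_{h\in K}h\cdot x$.

**Theorem 4 (sharpness).** *For each nonempty compact convex $K\subset(0,1)^d$ there is a stationary Gaussian field for which every $V_\gamma$ exists, $A_\gamma(\lambda)=\lambda^{H_K(\gamma)}$, and $L(V_\gamma)=(F_\gamma-F_\gamma)^\perp$. Here $F_\gamma$ is the face of $K$ on which $h\cdot\gamma$ is maximal. For $d=2$, every countable subset of $\Delta$ equals $\Sigma_0$ for some such field.*

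Thus a single transition, with independent or invariant increments on either side, is not universal. The last theorem shows where that picture comes from and what it becomes in dimension $d$.

Let $Y$ be centred and stationary, with covariance

$$R(k)\sim\rho(k)\quad(|k|\to\infty),\qquad \rho(\lambda^\beta u)=\lambda^{-1}\rho(u),\tag{2}$$

where $\rho$ is positive and continuous on $\mathbb R^d\setminus\{0\}$, $\beta\in\mathbb R_+^d$, and $|\beta|>1$. The last condition means long-range dependence. Put

$$P=\Big\{h\in[\tfrac12,1]^d:\ \sum_i2\beta_i(1-h_i)=1\Big\},\qquad H(\gamma)=\min_{h\in P}h\cdot\gamma .$$

Consider the face of $P$ on which the minimum is attained. Let $I$ be the set of coordinates identically $\frac12$ on it, $J$ the set of those identically $1$, and $B$ the rest. Define $\rho_B(u_B)=\int\rho(u_I,u_B,0_J)\,du_I$ and

$$R_\gamma(t,t')=\prod_{i\in I}(t_i\wedge t'_i)\ \prod_{j\in J}t_jt'_j\ \int_{[0,t_B]}\int_{[0,t'_B]}\rho_B(u-u')\,du\,du' .$$

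The last factor is $1$ if $B=\emptyset$. Let $A_\gamma(\lambda)^2=\lambda^{2H(\gamma)}$ if $B\ne\emptyset$. Otherwise let $A_\gamma(\lambda)^2=\kappa_\gamma\lambda^{2H(\gamma)}\log\lambda$, with $\kappa_\gamma>0$ given in Section 6.

**Theorem 5 (power-law correlations).** *Assume (2) and let $\gamma\in\mathbb R_+^d$ be arbitrary.*

*(a) The covariance of $S(\lambda^\gamma\cdot)/A_\gamma(\lambda)$ converges to $R_\gamma$. In particular, every subsequential limit is linear in each $t_j$, $j\in J$.*

*(b) If $Y$ is Gaussian, or a moving average of centred i.i.d. variables with finite variance, then $V_\gamma$ exists and is centred Gaussian with covariance $R_\gamma$.*

*(c) Let $Y=G(\zeta)$, where $\zeta$ is a stationary standard Gaussian field whose covariance is eventually positive and tends to $0$, and $G$ is square integrable with Hermite rank $m$. Then $V_\gamma$ exists. If $I\neq\emptyset$, it is the Gaussian field in (b). If $I=\emptyset$, it is the Hermite field*
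$$\pm(m!)^{-1/2}\prod_{j\in J}t_j\int_{[0,t_B]}{:}\Xi(u)^m{:}\,du,$$
*where $\Xi$ is the generalized Gaussian field with covariance $\rho_B^{1/m}$.*

*(d) If $Y$ is associated, the variables $S(n)^2/ES(n)^2$, $n\in\mathbb N^d$, are uniformly integrable, and $I\ne\emptyset$, then the conclusion of (b) holds.*

The limit therefore depends only on a face of $P$. For generic $\gamma$ the face is a vertex $h$, and $R_\gamma$ is a multiple of the covariance of the fractional Brownian sheet with Hurst vector $h$. A vertex of $P$ has at most one coordinate outside $\{\frac12,1\}$, which explains the "independent or invariant" alternative. For $d=2$, $P$ is a segment, so there is exactly one transition.

As an example, take $\rho(u)=c\|u\|_2^{2-d}$, $d\ge3$, and $\gamma_1<\dots<\gamma_d$. The Gaussian limit is $t_1t_2$ times a Brownian sheet in $t_3,\dots,t_d$. This covers the lattice free field by (b). By (d) it covers the critical Ising model in high dimensions, using [23] for (2) and the FKG and Lebowitz inequalities.

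**Scope.** Theorems 1 and 2 include infinite-variance fields, such as the stable fields of [22]. Theorems 3 and 5 require finite variance. The non-Gaussian fields constructed for Theorem 3 need not be ergodic.

**Borrowed ideas.** The crossing argument in Section 2 is inspired by Bagemihl's ambiguous point theorem [1], and its cone form by stratification arguments in geometric measure theory. Falconer's theorem on tangent fields [8] is a related instance of automatic symmetry. Lemma 7 combines Mandelbrot's random cutouts [15] with Matheron's dead leaves model. A splitting of the coordinates into three groups appears in [3], and the limits in Theorem 5(c) are of Dobrushin–Major type [7].

## 2. Proof of Theorem 1

### A space of laws

Let $\mathcal W$ be the set of nontrivial laws of fields on $\mathbb R_+^d$ whose finite-dimensional distributions are Borel functions of the points, identified as in Section 1. If some $V_\gamma$ exists, $\mathcal W$ contains it and $S$.

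Give $\mathcal W$ the weakest topology that makes continuous all the maps
$$W\mapsto\int\psi(t^1,\dots,t^n)\,Ef\big(W(t^1),\dots,W(t^n)\big)\,dt^1\cdots dt^n,\qquad\psi\in L^1,\ f\in C_0(\mathbb R^n).$$
These maps separate points and are bounded by $\|\psi\|_1\|f\|_\infty$. Since $L^1$ and $C_0$ are separable, $\mathcal W$ is separable and metrizable. Convergence of finite-dimensional distributions implies convergence in $\mathcal W$. Dilations act norm-continuously on each element of $L^1$ and $C_0$, so $(v,c,W)\mapsto cW(e^v\cdot)$ is jointly continuous.

**Lemma 6.** *If $W_n\to W$ and $c_nW_n\to W'$ in $\mathcal W$, with $c_n>0$, then $c_n\to c\in\mathbb R_+$ and $W'=cW$.*

*Proof.* The functional $\mathcal N(W)=\int e^{-|t|}Ee^{-|W(t)|}dt$ is continuous and less than $1$ on $\mathcal W$. The function $c\mapsto \mathcal N(cW)$ is strictly decreasing and tends to $1$ as $c\to0$.

If $c_n\to0$ along a subsequence, then $\mathcal N(W')\ge \mathcal N(cW)$ for all $c>0$, which is impossible. By symmetry no subsequence tends to $\infty$. Every limit point $c$ satisfies $W'=cW$, and strict monotonicity makes it unique. ∎

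Let $\mathcal P=\mathcal W/\mathbb R_+$ be the space of laws up to positive factors. The quotient map $W\mapsto[W]$ is open, and the equivalence relation is closed by Lemma 6. Hence $\mathcal P$ is Hausdorff and second countable, and $\sigma_v[W]=[W(e^v\cdot)]$ is a continuous action of $\mathbb R^d$ on it. With $\lambda=e^a$, (1) gives

$$\sigma_{a\gamma}[S]\to[V_\gamma]\qquad(a\to\infty).\tag{3}$$

The stabilizer of $[V]$ is a closed subgroup of $\mathbb R^d$, so it coincides with $L(V)$ near the origin. On it, $V(e^v\cdot)\overset d=e^{\chi(v)}V$, where $\chi$ is a continuous homomorphism by Lemma 6. Thus $\chi$ is linear on $L(V)$, and $V$ is MSS exactly when $L(V)=\mathbb R^d$.

Applying $\sigma_{s\gamma}$ to (3) shows that $\gamma\in L(V_\gamma)$. Lemma 6 also gives $A_\gamma(e^{a+1})/A_\gamma(e^a)\to e^{\chi(\gamma)}$, whence

$$a^{-1}\log A_\gamma(e^a)\to\chi(\gamma)\quad\text{along the integers.}\tag{4}$$

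### The crossing argument

Let $T=\{v:\sum v_i=0\}$, with the Euclidean norm $\|\cdot\|$. For a subspace $E\subset T$ with orthogonal projection $\pi$, let
$$C_E=\{v\in T:\ \|v-\pi v\|\ge\|\pi v\|\}.$$
Fix a countable base of $\mathcal P$. To each $\gamma\in\Sigma_k$ we attach a label $(E,r,U,N)$ as follows.

1. Since $\gamma\in L(V_\gamma)\setminus T$, we have $\dim(L(V_\gamma)\cap T)\le k$. Take a $k$-dimensional subspace of $T$ containing $L(V_\gamma)\cap T$, and approximate it by a subspace $E\subset T$ spanned by rational vectors. For a close enough approximation, $C_E\cap L(V_\gamma)=\{0\}$.

2. Choose a rational $r>0$ so small that the compact set $K=\{v\in C_E:\|v\|=r\}$ misses the stabilizer of $[V_\gamma]$.

3. Choose a basic open set $U\ni[V_\gamma]$ with $\sigma_vU\cap U=\emptyset$ for all $v\in K$. If there were none, we could find $p_n\to[V_\gamma]$ and $v_n\to v$ in $K$ with $\sigma_{v_n}p_n\to[V_\gamma]$. Then $v$ would fix $[V_\gamma]$.

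4. By (3), choose an integer $N\ge1$ with $\sigma_{a\gamma}[S]\in U$ for all $a\ge N$.

There are countably many labels. Let $\gamma\ne\gamma'$ have the same label, with $\|\gamma'-\gamma\|\le r/N$, and suppose that $\gamma'-\gamma\in C_E$. Put
$$a=r/\|\gamma'-\gamma\|\ge N,\qquad v=a(\gamma'-\gamma)\in K.$$
Then
$$\sigma_{a\gamma'}[S]=\sigma_v\,\sigma_{a\gamma}[S]\in U\cap\sigma_vU,$$
a contradiction.

Therefore $\|(1-\pi)(\gamma'-\gamma)\|<\|\pi(\gamma'-\gamma)\|$. So a set of points with a common label and diameter at most $r/N$ is a $1$-Lipschitz graph over a subset of $E$. For $k=0$ it has at most one point. Countably many such sets cover $\Sigma_k$. ∎

The proof used nothing about $S$ except (3). It applies equally to fields on $\mathbb R^d_+$ and to local limits $\lambda\to0$. By continuity of the action, it also suffices to have (1) along integer $\lambda$.

## 3. Proof of Theorem 2

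Write $\|X\|=(E|X|^p)^{1/p}$ and $q=\max(1,1/p)$, so that $\|X_1+\dots+X_n\|\le n^q\max\|X_j\|$. For $x\in[0,\infty)^d$ define
$$\varphi(x)=\log\max\{\|S(m)\|:\ m\in\mathbb N^d,\ m\le e^x\}.$$
Let $\mathbf e_i$ be the $i$-th basis vector and $s\ge0$. A box with sides at most $e^{x+s\mathbf e_i}$ splits into at most $3e^s$ boxes with sides at most $e^x$. By stationarity,

$$0\le\varphi(x+s\mathbf e_i)-\varphi(x)\le q(s+\log3).\tag{5}$$

By Theorem 1, for a.e. $\gamma$ the limit is MSS, with some Hurst vector $h=h(\gamma)$, and moments converge. Fix such a $\gamma$. The function $t^{-h}\|V_\gamma(t)\|$ is a.e. invariant under each dilation, hence a.e. constant. Rescale $A=A_\gamma(e^a)$ so that the constant is $1$. We claim that for every $v\in\mathbb R^d$,

$$h\cdot v\le\liminf_{a\to\infty}\big[\varphi(a\gamma+v)-\log A\big]\le\limsup_{a\to\infty}\big[\varphi(a\gamma+v)-\log A\big]\le h\cdot v+\log\big(2^{dq+1}4^{|h|}\big).\tag{6}$$

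The lower bound holds because $\|S(e^{a\gamma}t)\|/A\to t^h$ for a.e. $t\le e^v$.

For the upper bound let $n=\lfloor e^{a\gamma+v}\rfloor$. Call an integer point $j\in(n,3n]$ *bad* if $\|S(j)\|>2\cdot4^{|h|}e^{h\cdot v}A$. For a.e. $t\in[e^v,4e^v]$, the ratio $\|S(e^{a\gamma}t)\|/A$ converges to $t^h\le4^{|h|}e^{h\cdot v}$. So the proportion of bad points tends to $0$.

Given $m\le n$, choose $k$ uniformly among the integer points of $(n,2n]$. Each corner $k+\epsilon m$, $\epsilon\in\{0,1\}^d$, is bad with probability $o(1)$, uniformly in $m$. For large $a$, some $k$ therefore has no bad corner. Stationarity gives
$$\|S(m)\|=\Big\|\sum_\epsilon(-1)^{d-|\epsilon|}S(k+\epsilon m)\Big\|\le2^{dq+1}4^{|h|}e^{h\cdot v}A,$$
which proves (6).

Taking $v=s\mathbf e_i$ with $s\to\infty$ and comparing with (5), we get $0\le h_i\le q$. Hence, with $C_0$ depending only on $d$ and $p$,

$$\limsup_{a\to\infty}\big|\varphi(a\gamma+v)-\varphi(a\gamma)-h(\gamma)\cdot v\big|\le C_0\qquad\text{for all }v.\tag{7}$$

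This also shows that $h$ is measurable.

Now let $a$ run through the integers and put $H_a(\gamma)=\varphi(a\gamma)/a$. By (4) and (6), $H_a(\gamma)\to h(\gamma)\cdot\gamma$ a.e. By (5), $|H_a(\gamma)-H_a(\gamma')|\le q|\gamma-\gamma'|+C/a$. So $H_a$ converges locally uniformly to a Lipschitz function $H$. It is homogeneous because $h(c\gamma)=h(\gamma)$.

For $\psi\in C_c^\infty(\mathbb R_+^d)$,
$$\int\psi(\gamma)\big[\varphi(a\gamma+v)-\varphi(a\gamma)\big]d\gamma=\int a\big[\psi(\gamma-v/a)-\psi(\gamma)\big]H_a(\gamma)\,d\gamma\ \longrightarrow\ \int\psi\;v\cdot\nabla H .$$
The bracket on the left is bounded, by (5). Thus (7) and Fatou's lemma give
$$\Big|\int\psi\;v\cdot(\nabla H-h)\Big|\le C_0\|\psi\|_1\qquad\text{for all }v.$$
The integral is linear in $v$, so it vanishes. Hence $h=\nabla H$ a.e. ∎

## 4. Proof of Theorem 3

Theorem 2 gives (a)⇒(b). For the converse, we cut logarithmic frequency space into large random tiles. On each tile we place an approximation of the appropriate $V_\gamma$. The gradient condition lets us match the amplitudes of neighbouring tiles.

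### 4.1 Spectral preliminaries

We use the spectral theorem for stationary generalized fields [9, Chapter III]. The increments of $V\in\mathcal M$ extend stationarily to $\mathbb R^d$. Applying the theorem to $\partial_1\cdots\partial_dV$ gives
$$V(t)=\int e_t(\xi)\,Z(d\xi),\qquad e_t(\xi)=\prod_j\frac{e^{it_j\xi_j}-1}{i\xi_j}.$$
Here $Z$ has orthogonal increments, and its uniquely determined control measure $\mu$ integrates $\prod_j(1\wedge\xi_j^{-2})$.

Let $f$ be real and even, with $f^2\mu$ satisfying the same integrability condition. The *filtered* field $\int e_tf\,dZ$ is real and centred. It has strictly stationary rectangular increments, because the measure-preserving shift by $s$ multiplies integrands by $e^{is\cdot\xi}$.

Let $\mathcal M(h)$ be the set of MSS laws in $\mathcal M$ with Hurst vector $h$. For such a law, the increment over a box with sides $\ell$ has $L^2$ norm $\ell^h$. Continuity and the triangle inequality force $h\in(0,1]^d$. If $h_j=1$, equality in the triangle inequality shows that $V$ is linear in $t_j$.

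Self-similarity gives $\mu(c\,\cdot)=\prod c_j^{2-2h_j}\mu$. Suppose $h\in(0,1)^d$. Then $\mu$ does not charge the coordinate hyperplanes. By uniqueness of Haar measure, on each orthant it is a multiple of $\prod|\xi_j|^{1-2h_j}d\xi$. Equal multiples give the covariance of the fractional Brownian sheet; other Gaussian MSS fields exist [14].

Put $x(\xi)=(-\log|\xi_j|)_j$. For $h\in(0,1)^d$ it follows that

$$\text{the image of }\ \prod_j\xi_j^{-2}\,\mu(d\xi)\ \text{ under }x(\cdot)\text{ is }\ c_V\,e^{2h\cdot x}dx,\qquad c_V\le C_d.\tag{8}$$

The bound holds because $1=EV(\mathbf 1)^2\ge c_V\big(\int_1^2|e^{iy}-1|^2y^{-3}dy\big)^d$. We will also use, for $t$ in a bounded set,

$$|e_{e^{x_0}t}(\xi)|^2\prod_j\xi_j^2\le C\,w(x(\xi)-x_0),\qquad w(u)=\prod_j\min(1,e^{-2u_j}).\tag{9}$$

On $\bigcup_h\mathcal M(h)$, let $D$ be the distance between Hurst vectors plus the Prokhorov distance between the laws of the restrictions to rational points. This is a separable metric. The formula $\ell^h$ gives $L^2$-equicontinuity along $D$-convergent sequences, so $D$-convergence implies convergence of all finite-dimensional distributions.

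### 4.2 Moving the Hurst vector

**Lemma 7.** *Let $V\in\mathcal M(h)$, and let $h^n\in(0,1)^d$ tend to $h$. There are $W_n\in\mathcal M(h^n)$ with $D(W_n,V)\to0$.*

*Proof.* Let $J=\{j:h_j=1\}$. Then $V(t)=V'(t_{J^c})\prod_{j\in J}t_j$, where $V'$ is a single centred variable if $J^c=\emptyset$.

Filter $V'$ by $\prod_{j\notin J}|\xi_j|^{h_j-h_j^n}$. This filter commutes with dilations up to a power factor, so the resulting field $V_n'$ is MSS with Hurst vector $h^n_{J^c}$. By dominated convergence, $V_n'\to V'$ pointwise in $L^2$. It remains to treat the coordinates in $J$.

For $0<\varepsilon<\frac12$, take a Poisson process of intervals $(u,u+r)\subset\mathbb R$ with intensity $\varepsilon\,du\,dr/r^2$. The lengths of the intervals covering a given point form a Poisson process of intensity $\varepsilon\,dr/r$. Let $\mathcal I_\delta(s)$ be the shortest interval of length at least $\delta$ that covers $s$.

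Let $\delta'\le\delta$. For $\mathcal I_\delta(s)=\mathcal I_{\delta'}(s')$ it is necessary and sufficient that $\mathcal I_\delta(s)=\mathcal I_\delta(s')$ and that no interval with length in $[\delta',\delta)$ covers $s'$. These events are independent, and the second has probability $(\delta'/\delta)^\varepsilon$. Therefore

$$(\delta\delta')^{-\varepsilon}P\big(\mathcal I_\delta(s)=\mathcal I_{\delta'}(s')\big)=\delta^{-2\varepsilon}P\big(\mathcal I_\delta(s)=\mathcal I_\delta(s')\big)=:k_\delta(\ell),\qquad\ell=|s-s'|.\tag{10}$$

For $\ell<\delta$, trivially $k_\delta(\ell)\le\ell^{-2\varepsilon}$. For $\ell\ge\delta$, integrating over the length of the common interval gives
$$k_\delta(\ell)=\delta^{-2\varepsilon}\int_\ell^\infty\frac{\varepsilon(r-\ell)}{r^2}\exp\Big(-\varepsilon\int_\delta^r\frac{y+y\wedge\ell}{y^2}\,dy\Big)dr=b_\varepsilon\,\ell^{-2\varepsilon},$$
where
$$b_\varepsilon=\int_1^\infty\varepsilon(y-1)y^{-2-\varepsilon}e^{-\varepsilon(1-1/y)}dy\in\Big[\frac{e^{-\varepsilon}}{1+\varepsilon},1\Big].$$

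For large $n$, take independent interval processes for $j\in J$, with $\varepsilon_j=1-h_j^n$. Attach to each $J$-tuple $\mathbf I$ of intervals an independent copy $V'_{n,\mathbf I}$ of $V_n'$. For $\delta\in\mathbb R_+^J$ put $\mathbf I_\delta(s)=(\mathcal I^j_{\delta_j}(s_j))_{j\in J}$ and
$$W^\delta(t)=\prod_{j\in J}\delta_j^{-\varepsilon_j}\int_{[0,t_J]}V'_{n,\mathbf I_\delta(s)}(t_{J^c})\,ds.$$

The copies are centred, so (10) gives $EW^\delta(t)W^{\delta'}(t)=EW^\delta(t)^2$ for $\delta'\le\delta$. Hence
$$E\big(W^{\delta'}(t)-W^\delta(t)\big)^2=EW^{\delta'}(t)^2-EW^\delta(t)^2.$$
By dominated convergence, as $\delta\to0$,

$$EW^\delta(t)^2\to EV_n'(t_{J^c})^2\prod_{j\in J}b_{\varepsilon_j}\int_0^{t_j}\!\!\int_0^{t_j}|s-s'|^{-2\varepsilon_j}ds\,ds'.\tag{11}$$

So $W^\delta(t)$ has an $L^2$ limit $W(t)$, which has stationary rectangular increments. The interval processes are dilation invariant, so $W^\delta(c\,\cdot)\overset d=c^{h^n}W^{\delta/c_J}$. Thus $W$ is MSS with Hurst vector $h^n$, and hence $L^2$-continuous.

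Finally let $n\to\infty$. The function $\mathcal I_1^j$ is constant on $[0,M]$ unless an interval of length at least $1$ has an endpoint there. This has probability at most $2\varepsilon_jM\to0$. Hence $W^{\mathbf 1}\to V$ in finite-dimensional distributions, and $EW^{\mathbf 1}(t)^2\to EV(t)^2$.

The right side of (11) also tends to $EV(t)^2$, so $E(W(t)-W^{\mathbf 1}(t))^2\to0$. Take $W_n=W/\|W(\mathbf 1)\|_2$. ∎

### 4.3 A smooth potential

Assume (b). Write $h=\nabla H$, extend $H$ continuously to $[0,\infty)^d$, and subtract a constant so that $H(0)=0$. Then $h\in(0,1]^d$ a.e., $h$ is invariant under $\gamma\mapsto c\gamma$, and $0\le H(x)\le|x|$.

Put $b=1/(16d)$ and $r=r(x)=M+|x|$, with $M$ a large constant.

**Lemma 8.** *There is a $C^2$ function $\Phi$ on $[0,\infty)^d$ such that*

*(i) $\frac14r^{-b}\le\partial_i\Phi\le1-\frac14r^{-b}$;*

*(ii) $|\partial_i\partial_j\Phi|\le Cr^{-1/2}$;*

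*(iii) $\nabla\Phi(a\gamma)\to h(\gamma)$ as $a\to\infty$, at every Lebesgue point $\gamma$ of $h$.*

*Proof.* Let $\eta$ be a smooth probability density supported in $(0,1)^d$, and set $\tilde H(x)=\int H(x+\sqrt r\,y)\eta(y)\,dy$. Then $0\le\tilde H\le r+d\sqrt r$, and
$$\partial_i\tilde H(x)=\int\Big[h_i(z)+\frac{h(z)\cdot(z-x)}{2r}\Big]r^{-d/2}\,\eta\Big(\frac{z-x}{\sqrt r}\Big)dz\in\Big[0,1+\frac d{2\sqrt r}\Big].$$
Differentiating the kernel gives (ii) for $\tilde H$. At $x=a\gamma$ the main term is an average of $h_i$ over a neighbourhood of $\gamma$ of size $O(a^{-1/2})$, which gives (iii) for $\tilde H$.

Put $\Phi=\tilde H+r^{-b}(r/2-\tilde H)$. Then
$$\partial_i\Phi=(1-r^{-b})\partial_i\tilde H+\tfrac12r^{-b}-b\,r^{-b}\big(\tfrac12-\tilde H/r\big).$$
For large $M$, both $d/(2\sqrt r)$ and the modulus of the last term are at most $r^{-b}/8$. This gives (i), and (ii) and (iii) are preserved. ∎

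By (i), whenever $x_0$ and $x_0+u$ lie in $[0,\infty)^d$,

$$e^{2(\Phi(x_0+u)-\Phi(x_0))}w(u)\le\exp\big(-\tfrac12|u|\,(r(x_0)+|u|)^{-b}\big).\tag{12}$$

### 4.4 Construction of the field

After a change on a null set, we may assume that every $V_z$ is MSS and that $z\mapsto V_z$ is Borel for $D$.

Enumerate a countable dense subset $\mathcal D$ of $\bigcup_{h\in(0,1)^d}\mathcal M(h)$. Let $\mathcal D_z$ consist of its members whose Hurst vector is at distance less than $1/r(z)$ from $\nabla\Phi(z)$. This set is nonempty, since fractional Brownian sheets exist for all Hurst vectors. Let $W_z$ be the first member of $\mathcal D_z$ with
$$D(W_z,V_z)<D(\mathcal D_z,V_z)+1/r(z).$$
This choice is measurable. Lemma 7 and the triangle inequality show that

$$|z_n|\to\infty,\quad V_{z_n}\to V\in\mathcal M(h),\quad\nabla\Phi(z_n)\to h\quad\Longrightarrow\quad W_{z_n}\to V.\tag{13}$$

Let $U$ be uniform on $(0,1)^d$. For $k\in\{0,1,2,\dots\}^d$ define the tile
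$$Q_k=\{x\in\mathbb R_+^d:\ k_i+U_i\le x_i^{3/4}<k_i+1+U_i\ \text{ for all }i\},$$
and let $z_k$ be its lower corner. Given $U$, take independent fields with laws $W_{z_k}$. Denote their Hurst vectors by $g_k$ and their random spectral measures by $Z_k$. Set

$$X(t)=\sum_k\int e_t(\xi)\,\mathbf 1\{x(\xi)\in Q_k\}\,e^{\Phi(x(\xi))-g_k\cdot x(\xi)}\,Z_k(d\xi).$$

By (8), (9) and (12), for bounded $t$ the conditional variance is at most $C\int_{x\ge0}e^{2\Phi(x)}w(x)\,dx<\infty$, uniformly in $U$.

Let $Y(m)$ be the increment of $X$ over the unit cube $(m-\mathbf 1,m]$. Conditionally on $U$, and hence unconditionally, $Y$ is centred and strictly stationary. It has finite variance, and $S(t)=X(\lfloor t\rfloor)$.

### 4.5 Convergence

Almost every $\gamma$ is a point of approximate continuity of $z\mapsto V_z$ for the separable metric $D$. Fix such a $\gamma$. It is also a Lebesgue point of the bounded function $h$.

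Put $x_0=a\gamma$ and $A=e^{\Phi(x_0)}$, with $a$ large. Let $Q$ be the tile containing $x_0$, with corner $z$, field $W$ and Hurst vector $g$. The sides of $Q$ are of order $a^{1/4}$. So the event
$$\mathcal E=\{Q\text{ contains all }x\text{ with }|x-x_0|\le a^{1/8}\}$$
has probability $1-O(a^{-1/8})$.

By Lemma 8(ii), $|g-\nabla\Phi|\le Ca^{-1/4}$ on $Q$. Hence $g\to h(\gamma)$ uniformly in $U$, and Lemma 8(i) gives

$$e^{2g\cdot u}w(u)\le e^{-ca^{-b}|u|}.\tag{14}$$

On $\mathcal E$ we also have $|\Phi(x_0+u)-\Phi(x_0)-g\cdot u|\le Ca^{-1/8}$ for $|u|\le a^{1/8}$.

Compare $A^{-1}X(e^{x_0}t)$ with $\tilde W(t)=e^{-g\cdot x_0}W(e^{x_0}t)$. Given $U$, the field $\tilde W$ has law $W_z$. On $\mathcal E$, uniformly for bounded $t$, (8) and (9) bound the conditional mean square of the difference by a constant times

$$\int_{|u|\le a^{1/8}}\big(e^{\Phi(x_0+u)-\Phi(x_0)}-e^{g\cdot u}\big)^2w(u)\,du+\int_{|u|>a^{1/8}}\big(e^{2(\Phi(x_0+u)-\Phi(x_0))}\mathbf 1_{\{x_0+u\ge0\}}+e^{2g\cdot u}\big)w(u)\,du .$$

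By (14), the first integral is $O(a^{-1/4+bd})=o(1)$. In the second, $a<|u|^8$ and $8b\le\frac12$. So (12) and (14) bound the integrand by $2e^{-c|u|^{1/2}}$, and this integral also tends to $0$.

Now $S(e^{x_0}t)=X(e^{x_0}t_a)$ with $t_a\to t$. Since $g\to h(\gamma)\in(0,1]^d$, we have $\tilde W(t_a)-\tilde W(t)\to0$ in $L^2$.

Off $\mathcal E$, (12) bounds the conditional second moment of $A^{-1}S(e^{x_0}t)$ by $Ca^{bd}$, and $a^{bd}P(\mathcal E^c)=O(a^{-1/16})$. The conditional second moment of $\tilde W(t)$ is $t^{2g}$, which is bounded. Altogether,
$$A^{-1}S(e^{a\gamma}t)-\tilde W(t)\to0\quad\text{in }L^2 .$$

It remains to identify the limit of $\tilde W$. We have $z_i=((a\gamma_i)^{3/4}-U_i')^{4/3}$, with $U'$ uniform on the unit cube. So $z/a$ lies within $Ca^{-3/4}$ of $\gamma$ and has a density bounded by $Ca^{3d/4}$.

By approximate continuity, $V_z=V_{z/a}\to V_\gamma$ in probability. By (13), $W_z\to V_\gamma$ in probability. Averaging over $U$ gives $\tilde W\to V_\gamma$ in finite-dimensional distributions, and $E\tilde W(t)^2\to t^{2h(\gamma)}$. This proves (a).

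Under the continuity hypothesis, no change on a null set is needed and the argument applies to every $\gamma$.

Finally, convergence in law together with convergence of second moments implies convergence of covariances. So if the $V_\gamma$ are Gaussian, we may replace $Y$ by the Gaussian field with the same covariance. ∎

## 5. Proof of Theorem 4

Let $X=\int e_t\,dZ$ be Gaussian, with control measure
$$\prod_j|\xi_j|\;e^{2H_K(x(\xi))}\,\mathbf 1\{x(\xi)\ge0\}\,d\xi .$$
This is admissible because $K$ is a compact subset of $(0,1)^d$, so that $e^{2H_K(u)}w(u)\le e^{-c|u|}$. Let $Y$ be the field of its increments over unit cubes.

After a change of variables, the covariance of $e^{-aH_K(\gamma)}S(e^{a\gamma}\cdot)$ at $t,t'$ is
$$\int e_{t_a}(\xi)\overline{e_{t'_a}(\xi)}\,\prod_j|\xi_j|\;e^{2[H_K(a\gamma+x(\xi))-H_K(a\gamma)]}\,\mathbf 1\{a\gamma+x(\xi)\ge0\}\,d\xi,$$
where $t_a\to t$ and $t_a'\to t'$.

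The difference $H_K(a\gamma+u)-H_K(a\gamma)$ is at most $H_K(u)$. It converges to the directional derivative of $H_K$ at $\gamma$, which is $H_{F_\gamma}(u)$. By (9) and dominated convergence, $V_\gamma$ exists and is Gaussian with spectral density $\prod|\xi_j|\,e^{2H_{F_\gamma}(x(\xi))}$.

By uniqueness of the spectral measure, $v$ stabilizes $[V_\gamma]$ exactly when $H_{F_\gamma}(u+v)-H_{F_\gamma}(u)$ is constant in $u$. Taking $u=0$ and $u=-v$ shows that this forces $h\cdot v$ to be constant on $F_\gamma$. The converse is clear. So $L(V_\gamma)=(F_\gamma-F_\gamma)^\perp$.

For $d=2$, let $\{s_j\}$ be any countable set of positive ratios. Take
$$K=(\tfrac12,\tfrac12)+\sum_jc_j[-y_j,y_j],\qquad y_j=(s_j,-1),\quad c_j>0,\quad\sum_jc_j|y_j|<\tfrac12 .$$
A face of this Minkowski sum is the sum of the corresponding faces. So $F_\gamma$ has more than one point exactly when $\gamma_2/\gamma_1\in\{s_j\}$. ∎

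If $K$ is a $(d-1)$-simplex parallel to $\{\sum v_i=0\}$, each $\Sigma_k$ has dimension exactly $k$. If $K$ is a Euclidean ball, the $V_\gamma$, $\gamma\in\Delta$, are fractional Brownian sheets with pairwise different Hurst vectors.

## 6. Proof of Theorem 5

Write $\beta(E)=\sum_{i\in E}\beta_i$, and similarly $\gamma(E)$. Put $\tau_i=\gamma_i/\beta_i$, $N=\lambda^{|\gamma|}$ and $A=A_\gamma(\lambda)$.

In the variables $\theta_i=2(1-h_i)\in[0,1]$, minimizing $h\cdot\gamma$ on $P$ means maximizing $\sum\tau_i\beta_i\theta_i$ subject to $\sum\beta_i\theta_i=1$. This is done by filling the coordinates in decreasing order of $\tau_i$.

Let $s$ be the largest of the $\tau_i$ for which $\beta(\{i:\tau_i\ge s\})>1$. Then $I=\{i:\tau_i>s\}$ and $\beta(I)\le1$. There are two cases.

*Case 1: $\beta(I)<1$.* Here $B=\{\tau_i=s\}$, $J=\{\tau_i<s\}$, and
$$A^2/N=\lambda^{\gamma(J)+s(\beta(I\cup B)-1)}.$$

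*Case 2: $\beta(I)=1$.* Here $B=\emptyset$, $J=\{\tau_i\le s\}$, and
$$A^2/N=\kappa_\gamma\lambda^{\gamma(J)}\log\lambda .$$

In both cases $A^2/N\to\infty$.

Let $\langle u\rangle=\max_i|u_i|^{1/\beta_i}$, so that $\rho(u)\asymp\langle u\rangle^{-1}$. The set $\{u_E:\langle u_E\rangle\le y\}$ has volume proportional to $y^{\beta(E)}$. In Case 2, define
$$s'=\min_{i\in I}\tau_i,\qquad\kappa=\int_{1\le\langle u_I\rangle\le e}\rho(u_I,0)\,du_I,\qquad\kappa_\gamma=(s'-s)\kappa .$$

**Lemma 9.** *For $f\in C_c(\mathbb R^d)$,*
$$\frac N{A^2}\sum_kR(k)f(k/\lambda^\gamma)\ \to\ \int f(0_I,u_B,u_J)\,\rho_B(u_B)\,du_B\,du_J,$$
*where $\rho_B=1$ if $B=\emptyset$. The same holds with $|R|$ in place of $R$.*

*Proof.* Bounded sets of $k$ are negligible, and $\rho$ is locally integrable. By homogeneity and continuity, $\rho(k+y)/\rho(k)\to1$ as $|k|\to\infty$, uniformly in $y\in[0,1]^d$. It therefore suffices to treat $\int\rho(t)f(t/\lambda^\gamma)\,dt$ in place of the sum.

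In Case 1, substitute $t_i=\lambda^{s\beta_i}u_i$ for $i\in I\cup B$, and $t_j=\lambda^{\gamma_j}u_j$ for $j\in J$. The integral becomes
$$\frac{A^2}N\int\rho\big(u_I,u_B,(\lambda^{(\tau_j-s)\beta_j}u_j)_{j\in J}\big)\,f\big((\lambda^{(s-\tau_i)\beta_i}u_i)_{i\in I},u_B,u_J\big)\,du .$$
All the powers of $\lambda$ in the integrand tend to $0$. The integrand is at most $C\langle u_{I\cup B}\rangle^{-1}$, with $u_B$ and $u_J$ confined to a bounded set. This bound is integrable near $u_{I\cup B}=0$ since $\beta(I\cup B)>1$, and at infinity since $\beta(I)<1$. Dominated convergence applies.

In Case 2, the support of $f$ forces $\langle t_J\rangle\le C\lambda^s$. Consider the shells $\{y\le\langle t_I\rangle<ey\}$. Since $\beta(I)=1$, each contributes $O(\lambda^{\gamma(J)})$. Fix a small $\delta>0$ and split the integral into four parts.

- On shells with $\lambda^{s+\delta}\le y\le\lambda^{s'-\delta}$, we have $\rho(t)\sim\rho(t_I,0)$ and $t_i/\lambda^{\gamma_i}\to0$ for $i\in I$, uniformly. Each of these $(s'-s-2\delta)\log\lambda+O(1)$ shells contributes $\lambda^{\gamma(J)}\big(\kappa\int f(0,u_J)\,du_J+o(1)\big)$.

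- On $\{\langle t_I\rangle\ge\lambda^{s'}\}$, pick $i\in I$ with $\tau_i=s'$. Since $|t_i|\le C\lambda^{s'\beta_i}$, a shell contributes at most $C\lambda^{\gamma(J)}(\lambda^{s'}/y)^{\beta_i}$. These terms sum to $O(\lambda^{\gamma(J)})$.

- On $\{\langle t_I\rangle\le\lambda^s\}$, pick $j\in J$ with $\tau_j=s$, and use $\rho(t)\le C\langle t_{I\cup\{j\}}\rangle^{-1}$. Integration over $t_{I\cup\{j\}}$ gives $O(\lambda^{s\beta_j})=O(\lambda^{\gamma_j})$. The total is again $O(\lambda^{\gamma(J)})$.

- The remaining shells number $O(\delta\log\lambda+1)$.

Divide by $\kappa_\gamma\lambda^{\gamma(J)}\log\lambda$, then let $\lambda\to\infty$ and $\delta\to0$. ∎

**Proof of (a).** Let $f(u)$ be the volume of $[0,t]\cap(u+[0,t'])$. Counting pairs of lattice points gives
$$ES(\lambda^\gamma t)S(\lambda^\gamma t')=N\sum_kR(k)\big[f(k/\lambda^\gamma)+o(1)\big].$$
The error is uniform in $k$ and vanishes when $k/\lambda^\gamma$ is outside a fixed bounded set. Lemma 9 gives the limit $R_\gamma(t,t')$ after division by $A^2$.

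The form of $R_\gamma$ then shows that $S(\lambda^\gamma t)-\prod_{j\in J}t_j\cdot S(\lambda^\gamma(t_{J^c},\mathbf 1_J))$ is $o(A)$ in $L^2$. This is the asserted linearity.

**Proof of (b).** The Gaussian case is immediate from (a). For a moving average, any fixed linear combination of the sums $S(\lambda^\gamma t)$ is a weighted sum of the i.i.d. variables. By Cauchy–Schwarz all weights are $O(N^{1/2})=o(A)$. Lindeberg's theorem applies, as in [25].

**Proof of (c).** Let $R_\zeta$ be the covariance of $\zeta$, and write $G=\sum_{j\ge m}g_j\mathrm{He}_j$. Then $m!\,g_m^2R_\zeta^m\sim R\sim\rho$. The terms with $j>m$ have total covariance $O(|R_\zeta|^{m+1})=o(\rho)$, so they are negligible by Lemma 9. We may thus assume $G=g_m\mathrm{He}_m$.

*Suppose $I\ne\emptyset$.* We use the theorem of Nualart, Peccati and Tudor [17, 18]: vectors in a fixed Wiener chaos with converging covariances converge to a Gaussian vector if the nontrivial self-contractions of each component's kernel tend to $0$. So it suffices to show, for $1\le j<m$, that
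$$\sum|R_\zeta(k^1-k^2)|^j\,|R_\zeta(k^1-k^3)|^{m-j}\,|R_\zeta(k^3-k^4)|^j\,|R_\zeta(k^2-k^4)|^{m-j}=o(A^4),$$
where the four points range over $[\mathbf 1,\lambda^\gamma t]$.

Let $T_j$ be the sum of $|R_\zeta(k)|^j$ over $[-\lambda^\gamma t,\lambda^\gamma t]$. Then $NT_m\asymp A^2$. Applying $x^jy^{m-j}\le x^m+y^m$ to the first two factors bounds the fourfold sum by $CNT_mT_jT_{m-j}$.

Fix $i\in I$ and $\delta>0$. By Lemma 9, all but $o(T_m)$ of $T_m$ comes from the slab $|k_i|\le\delta\lambda^{\gamma_i}$. Hölder's inequality, applied on the slab and on its complement, gives
$$T_j\le\big(C\delta^{1-j/m}+o(1)\big)N^{1-j/m}T_m^{j/m}.$$
Since $\delta$ is arbitrary, $T_jT_{m-j}=o(NT_m)$, as required.

*Suppose $I=\emptyset$.* Then $A^2=N^2\lambda^{-s}$. Put
$$\zeta_\lambda(u)=(m!\,g_m^2\lambda^s)^{1/(2m)}\,\zeta(\lceil\lambda^\gamma u\rceil).$$
Its covariance converges a.e. to $c_\infty(u,u')=\rho_B(u_B-u_B')^{1/m}$ and is bounded in modulus by $C\langle u_B-u'_B\rangle^{-1/m}$. Since $\beta(B)>1$, the convergence holds in $L^m_{\rm loc}$. Up to an error tending to $0$ in $L^2$,
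$$A^{-1}S(\lambda^\gamma t)=\operatorname{sgn}(g_m)\,(m!)^{-1/2}\int_{[0,t]}{:}\zeta_\lambda(u)^m{:}\,du .$$

Replace $\zeta_\lambda$ by its averages over the cells of a fixed grid. The integral becomes a Wick polynomial in finitely many Gaussian variables with converging covariances. It therefore converges in law, jointly in $t$, to the same polynomial in the cell averages of $\Xi$.

For jointly Gaussian variables, $E[{:}X^m{:}\;{:}X'^m{:}]=m!(EXX')^m$. So, as $\lambda\to\infty$, the mean square error of the replacement converges to the corresponding expression for $c_\infty$. That expression tends to $0$ with the mesh, because the cell averages of $c_\infty$, in one or both variables, converge to $c_\infty$ in $L^m_{\rm loc}$. The same approximation defines $\int{:}\Xi^m{:}$ as an $L^2$ limit. This proves (c).

**Proof of (d).** Fix $i\in I$ and a linear combination $\Lambda=A^{-1}\sum_n\alpha_nS(\lambda^\gamma t^n)$. Take a box $[0,t]$ containing all the $t^n$. Cut it in direction $i$ into slabs of small widths $w_l$, with the $t_i^n$ among the cut points. Write $\Lambda=\sum_l\Lambda_l$ accordingly.

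For associated variables and real Lipschitz functions $f,g$, Newman's inequality ([16]; see also [4]) states that
$$|\operatorname{Cov}(f(Y),g(Y))|\le\sum_{k,k'}\|\partial_kf\|_\infty\|\partial_{k'}g\|_\infty R(k-k').$$
Applying it repeatedly bounds $|Ee^{i\Lambda}-\prod_lEe^{i\Lambda_l}|$ by a constant times the sum of the covariances between normalized sums over distinct slabs. By (a), these tend to $0$. So the $\Lambda_l$ may be treated as independent.

Each $\Lambda_l$ is a combination of boundedly many normalized box sums, whose variances are at most $Cw_l$ for large $\lambda$. By hypothesis, the variables $\Lambda_l^2/w_l$ are then uniformly integrable, with a bound independent of the partition. Hence the Lindeberg sums tend to $0$ when first $\lambda\to\infty$ and then $\max w_l\to0$. Thus $\Lambda$ is asymptotically Gaussian, with the variance given by (a). ∎
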